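\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\flow}{\mathsf{flow}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\untime}[1]{\mathsf{Untime}(#1)}
\newcommand{\up}[1]{{#1}^{\uparrow}}
\newcommand{\dn}[1]{{#1}^{\downarrow}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\EX}{\mathsf{EX}\,}
\newcommand{\EU}[2]{\mathsf{E}\bigl[#1\;\mathsf{U}\;#2\bigr]}
\newcommand{\ap}[1]{\mathit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Rectangular Automata: from Reachability to Liveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \emph{Initialized rectangular automata} are a class of hybrid automata
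  on the boundary of decidability. Henzinger, Kopke, Puri and Varaiya
  proved that their reachability problem is \pspace-complete. They proved
  the same for $\omega$-language emptiness under a hypothesis of
  \emph{bounded nondeterminism}, and left the general case open. We settle
  it: \emph{$\omega$-language emptiness is \pspace-complete for all
  initialized rectangular automata}. In fact, every such automaton with $n$
  variables and a B\"uchi condition accepts the same timed
  $\omega$-language as a timed B\"uchi automaton with $2n$ clocks. The
  proof uses \emph{weak runs}, which resemble those that Geeraerts, Raskin and Sznajder
  devised for event clock automata: guessed values may be revised along
  the run, and are repaired afterwards by looking at the future. We then
  extend the \pspace{} bound to \emph{Zeno runs}. Finally, we show that
  \emph{branching time} behaves differently: model checking a fixed formula
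  of universal CTL is undecidable with three variables, even under bounded
  nondeterminism.
\end{abstract}

\section{Introduction}

\emph{Hybrid automata} \cite{ACH95} describe digital controllers together
with the continuous quantities that they act on. Most questions about them
are undecidable, and much effort has gone into finding subclasses that can
be analysed. The best known one is the class of \emph{timed automata}
\cite{AD94}, whose variables all grow at rate $1$. \emph{Rectangular
automata} \cite{PV94,HKPV98} let each variable drift at any rate taken from
an interval, and let an edge give it any value taken from an interval. Such
an automaton is \emph{initialized} if a variable is updated whenever its
interval of rates changes. Henzinger, Kopke, Puri and Varaiya
\cite{HKPV98} proved that reachability is \pspace-complete for initialized
rectangular automata, and that small extensions of the model make it
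undecidable.

Their picture of \emph{infinite} behaviours is less complete. The
$\omega$-language emptiness problem asks whether an automaton has an
infinite run along which time diverges, and it is the basis for verifying
liveness properties. It is shown to be \pspace-complete in \cite{HKPV98}
only under \emph{bounded nondeterminism}: all initial values, updates and
rates must range over bounded intervals. This hypothesis excludes a timeout
of unknown length, or a quantity of which we only know that it does not
decrease. It serves to prove that a divergent behaviour is possible as soon
as all its finite prefixes are, which is false in general. The complexity
of the unrestricted problem is left open in the conclusion of
\cite{HKPV98}, and to our knowledge it has not been determined since.

A related difficulty has been overcome for \emph{event clock automata}
\cite{AFH99}, whose prophecy clocks guess an unbounded delay and then count
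it down. Geeraerts, Raskin and Sznajder \cite{GRS11} showed that these
automata have no finite time abstract language equivalence. They
nevertheless obtained an exact finite abstraction, by means of \emph{weak
runs}. In a weak run, a large guess may be revised as time passes. A
genuine run is then rebuilt by recomputing each guess from a later point of
the weak run. Liveness has since been solved for event clock automata
\cite{GRS14}, and for the safe generalized timed automata of Akshay,
Gastin, Govind and Srivathsan \cite{AGGS24}. The latter allow some diagonal
constraints, which we do not. In both models, however, every variable moves
at a fixed rate.

In this paper we consider
variables that drift. We obtain the following results.
\begin{enumerate}
\item We characterise the divergent paths of an initialized rectangular
  automaton that have a run. They are the paths that have a weak run and
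  satisfy a \emph{progress condition}, which depends only on the sequence
  of edges. With drift, a value can no longer be recomputed from one later
  point. Our main lemma says that, under the progress condition,
  \emph{two} later points suffice.
\item We deduce that every initialized rectangular B\"uchi automaton with
  $n$ variables is equivalent to a timed B\"uchi automaton with $2n$
  clocks. Hence \emph{$\omega$-language emptiness and LTL model checking
  are \pspace-complete without any boundedness hypothesis}. This answers
  the question of \cite{HKPV98}.
\item We show that time divergence can be dropped too. The untimed language
  of the \emph{Zeno runs} is $\omega$-regular, and its emptiness is
  \pspace-complete. This was known for timed automata (see \cite{HS11}),
  but Zeno runs are outside the scope of \cite{HKPV98} and \cite{AGGS24}.
\item We show that \emph{model checking universal CTL is undecidable} with
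  three variables. Two-dimensional automata have finite simulation
  quotients in the setting of \cite{HHK95}, and this fails in dimension
  three \cite{HK96}. That failure rules out one kind of algorithm, and we
  show that there is no other.
\end{enumerate}
Section~\ref{sec:equiv} presents the obstacle, Section~\ref{sec:weak}
proves the first two results, and Sections~\ref{sec:zeno}
and~\ref{sec:branching} prove the last two. We end with the cases of
branching time that remain open.

\section{Preliminaries}

\paragraph{Intervals} An \emph{interval} is a non-empty convex subset of
$\R$. It may be unbounded, and each finite endpoint may or may not belong
to it. A \emph{rectangle} is a product $R=R_1\times\dots\times R_n$ of
intervals whose finite endpoints are rational. Sums, differences and
multiples of sets are taken pointwise. In particular $0\cdot I=\{0\}$ for
every interval $I$. We write $\up{X}=X+[0,\infty)$ and
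$\dn{X}=X+(-\infty,0]$. The following facts about intervals are elementary.
\begin{itemize}
\item[$(\mathsf{I1})$] $sI+s'I=(s+s')I$ for all $s,s'\geq 0$.
\item[$(\mathsf{I2})$] $X=\up{X}\cap\dn{X}$, and $X$ meets $Y$ iff both
  $\up{X}$ and $\dn{X}$ meet $Y$. The sets of the form $\up{X}$ are totally
  ordered by inclusion, and so are those of the form $\dn{X}$.
\item[$(\mathsf{I3})$] Finitely many intervals that meet pairwise have a
  common point (Helly's property).
\end{itemize}

\paragraph{Rectangular automata} A \emph{rectangular automaton} of
dimension $n$ has variables $x_1,\dots,x_n$ and is a tuple
$A=\langle Q,\Sigma,\Init,\flow,E,F\rangle$. Here $Q$ is a finite set of
locations, $F\subseteq Q$ is the set of accepting ones, and $\Sigma$ is a
finite alphabet. The finite set $\Init$ consists of pairs $(q,R)$ of a
location and a rectangle, and $\flow$ assigns a rectangle to each location.
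The finite set $E$ consists of edges $(q,\sigma,G,Y,U,q')$, where
$q,q'\in Q$, $\sigma\in\Sigma$, the \emph{guard} $G$ is a rectangle,
$Y\subseteq\{1,\dots,n\}$ is the set of \emph{updated} variables, and $U$
gives an interval $U_i$ with rational or infinite endpoints for each
$i\in Y$. Numbers are written in binary. We let $\cJ$ be the finite set of
all intervals $R_i$, $G_i$ and $U_i$ that occur in $A$.

The automaton is \emph{initialized} if $\flow(q)_i=\flow(q')_i$ for every
edge $(q,\sigma,G,Y,U,q')$ and every $i\notin Y$. It has \emph{bounded
nondeterminism} if its initial rectangles, its flows and its intervals
$U_i$ are all bounded.

\paragraph{Runs and accepted languages} A \emph{state} is a pair
$(q,v)\in Q\times\R^n$. For $d\geq 0$ and $e=(q,\sigma,G,Y,U,q')$, we write
$(q,v)\xrightarrow{d,e}(q',v')$ if there is $w\in G$ such that, for all
$i$,
\[
  w_i-v_i\in d\cdot\flow(q)_i,\qquad
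  v'_i\in U_i\text{ if }i\in Y,\qquad
  v'_i=w_i\text{ if }i\notin Y.
\]
A \emph{path} is a sequence $\pi=(q_0,R)(t_1,e_1)(t_2,e_2)\cdots$, where
$(q_0,R)\in\Init$, the edge $e_k$ leads from $q_{k-1}$ to $q_k$, and
$0=t_0\leq t_1\leq t_2\leq\cdots$. Paths are infinite unless stated
otherwise. A \emph{run} on $\pi$ is a sequence $v_0,v_1,\dots$ with
$v_0\in R$ and
$(q_{k-1},v_{k-1})\xrightarrow{t_k-t_{k-1},\,e_k}(q_k,v_k)$ for all
$k\geq1$. The path is \emph{feasible} if it has a run, and \emph{accepting}
if $q_k\in F$ for infinitely many $k$. It is \emph{divergent} if
$t_k\to\infty$, and \emph{Zeno} otherwise. Its \emph{timed word} is
$(\sigma_1,t_1)(\sigma_2,t_2)\cdots$, where $\sigma_k$ is the letter of
$e_k$.

We denote by $L(A)$ the set of timed words of the feasible, accepting and
divergent paths, and by $L_Z(A)$ that of the feasible, accepting and Zeno
paths. The operator $\mathsf{Untime}$ erases time stamps. The
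\emph{$\omega$-language emptiness problem} asks whether $L(A)=\emptyset$.

The automata of \cite{HKPV98} also have rectangular invariants and
postconditions, and their runs may end by letting time pass forever. These
features do not affect the problem. By convexity, an invariant need only be
checked at both ends of a delay. So invariants and postconditions can be
intersected with the adjacent guards, updates and initial rectangles. For
runs that end with delays, we add to each location a loop that updates
nothing and is guarded by the invariant. We then take $F=Q$.

\paragraph{Timed automata} A \emph{timed automaton} is a rectangular
automaton whose flows are all $[1,1]^n$ and whose initial values and
updates are all $0$. Its variables are called \emph{clocks}. We use the
following standard consequence of the region construction
\cite{AD94,TYB05,HS11}.

\begin{lemma}\label{lem:regions}
  For every timed automaton $B$, the languages $\untime{L(B)}$ and
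  $\untime{L_Z(B)}$ are effectively $\omega$-regular. Assume that the
  locations and edges of $B$ can be enumerated in space $N$, that $B$ has
  at most $N$ clocks, and that its constants have at most $N$ bits when
  written over a common denominator. Then emptiness of both languages is
  decidable in space polynomial in $N$.
\end{lemma}
\begin{proof}
  Add a clock $h$. To enforce divergence, give each edge a copy that tests
  $h\geq1$ and resets $h$, and require that such copies be taken infinitely
  often. To enforce Zenoness, guess an edge at which $h$ is reset, and
  require $h<1$ from then on. Regions form a finite time abstract
  bisimulation \cite{AD94}. So in both cases the edge sequences of the runs
  are those of the infinite paths of the region graph. A node of this graph
  has size polynomial in $N$, and an accepting lasso can be guessed one
  node at a time. We conclude by Savitch's theorem.
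\end{proof}

\section{Equivalence relations for unbounded variables}\label{sec:equiv}

Let us first see why the known arguments need bounded nondeterminism. We
transpose the automaton that is used in \cite{GRS11} against regions for
event clocks. The automaton $A_\infty$ has two variables $x$ and $y$, both
with flow $[1,1]$, and two locations $q_0$ and $q_1$, both accepting. It
starts in $q_0$ with $x\in(-\infty,0]$ and $y=0$. Its edges are
\[
  q_0\xrightarrow{\;b,\ x\leq0\,\wedge\,y=1,\ y:=0\;}q_0,\qquad
  q_0\xrightarrow{\;a,\ x=0\,\wedge\,y=0\;}q_1,\qquad
  q_1\xrightarrow{\;a\;}q_1.
\]

\begin{proposition}\label{prop:obstacle}
  The automaton $A_\infty$ is initialized and has the following
  properties.
  \begin{enumerate}
  \item No equivalence of finite index on its states relates only states
    that accept the same untimed words.
  \item It has a divergent accepting path that is not feasible, although
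    all its finite prefixes are.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $k\in\N$, the only untimed word accepted from the state
  $(q_0,x=-k,y=0)$ is $b^ka^\omega$. This gives the first point. For the
  second, take the loop on $q_0$ at times $1,2,3,\dots$ The first $k$ steps
  have a run starting from $x=-k$, but no initial value of $x$ allows all
  the steps.
\end{proof}

If we delete the edge from $q_0$ to $q_1$, then the language becomes empty,
and the path of the second point is still there. Thus an abstraction that
only preserves finite behaviours can give the wrong answer. The failure of
limit closure was known to the authors of \cite{HKPV98}. In the next
section we determine exactly when it occurs.

\section{Weak runs and unbounded variables}\label{sec:weak}

In this section and the next, $A$ is an initialized rectangular automaton
of dimension~$n$.

\paragraph{Weak runs} In the weak runs of \cite{GRS11}, a prophecy clock
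above the maximal constant may receive a new value at each delay. Here we
let every step revise all the values chosen so far.

\begin{definition}
  A \emph{weak run} on a path $\pi$ consists of one run for each finite
  prefix of $\pi$. The path is \emph{weakly feasible} if it has a weak run.
\end{definition}

The repair in \cite{GRS11} computes the value of a prophecy clock from the
first later position where this clock is at most the maximal constant. Such
a position exists because the run is finite and accepting. Below, two later
positions play a similar role, and a progress condition guarantees their
existence.

\paragraph{Segments} Once a path is fixed, the variables do not interact,
and an update makes a variable forget its past. We can thus study one
variable between two of its updates.

\begin{definition}
  A \emph{segment} consists of an interval $I$, its \emph{flow}, and a
  finite or infinite sequence $(t_p,J_p)(t_{p+1},J_{p+1})\cdots$, where the
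  $t_k$ are non-decreasing reals and the $J_k$ range over a finite set of
  intervals.
  \begin{itemize}
  \item A \emph{solution} is a sequence of values $u_k\in J_k$ such that
    $u_{k+1}-u_k\in(t_{k+1}-t_k)I$ for all consecutive positions $k$ and
    $k+1$.
  \item The segment is \emph{consistent} if $J_j+(t_m-t_j)I$ meets $J_m$
    for all positions $j\leq m$.
  \item It is \emph{progressive} if the following two conditions hold. If
    $\inf I>0$, then $J_k$ is bounded above for only finitely many $k$. If
    $\sup I<0$, then $J_k$ is bounded below for only finitely many $k$.
  \end{itemize}
\end{definition}

A path $\pi$ induces segments for each variable $x_i$. One starts at $p=0$,
with $J_0=R_i$. Another starts at each position $p$ such that $e_p$ updates
$x_i$, and then $J_p$ is the interval $U_i$ of $e_p$. For $k>p$, the
interval $J_k$ is the component $G_i$ of the guard of $e_k$. The segment
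extends up to and including the next edge that updates $x_i$, if there is
one. Its flow is $\flow(q_p)_i$. Since $A$ is initialized, this is the flow
of $x_i$ during all the delays of the segment. Since guards, flows and
updates are products of intervals, \emph{a finite or infinite path is
feasible iff each of its segments has a solution}.

\begin{lemma}\label{lem:necessary}
  A segment that has a solution is consistent. If moreover $t_k\to\infty$,
  then it is progressive.
\end{lemma}
\begin{proof}
  By $(\mathsf{I1})$, a solution satisfies $u_m-u_j\in(t_m-t_j)I$ for all
  $j\leq m$. This gives consistency. If $\inf I>0$ and $t_k\to\infty$, then
  $u_k\to\infty$. So $u_k$ eventually exceeds the finitely many finite
  endpoints of the intervals, and from then on $J_k$ is unbounded above.
  The case $\sup I<0$ is symmetric.
\end{proof}

\paragraph{Repairing weak runs} For positions $k\leq m$ of a segment, let
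\[
  P_{k,m}=J_m-(t_m-t_k)I
  \qquad\text{and}\qquad
  P_k=\bigcap_{m\geq k}P_{k,m}.
\]
The interval $P_{k,m}$ contains the values at position $k$ from which $J_m$
can be reached at time $t_m$. So $P_k$ collects what the whole future
demands of the value at position $k$. An infinite intersection of intervals
can be empty even though all finite ones are not, and this is what happens
in $A_\infty$. The next lemma excludes this for progressive segments.

\begin{lemma}\label{lem:two}
  For every position $k$ of a progressive segment, there are two positions
  $m,m'\geq k$ such that $P_k=P_{k,m}\cap P_{k,m'}$.
\end{lemma}
\begin{proof}
  We first show that the family $(\dn{P}_{k,m})_{m\geq k}$ has a least
  member. It is totally ordered by $(\mathsf{I2})$, so it suffices to find
  finitely many members such that every member contains one of them. Let
  $s_m=t_m-t_k$.

  Assume $\inf I>0$. If $J_m$ is unbounded above, then $\dn{P}_{k,m}=\R$.
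  Since the segment is progressive, this holds for all but finitely many
  $m$. Hence the family has finitely many distinct members.

  Assume $\inf I\leq0$, and let $D=\dn{(-I)}$. This set is either $\R$ or a
  half-line, open or closed, with right endpoint $-\inf I\geq0$. In each
  case, $sD\subseteq s'D$ whenever $0<s\leq s'$. Fix an interval $J$, and
  consider the positions $m\geq k$ with $J_m=J$. Those with $s_m=0$ all
  give the set $\dn{J}$. Those with $s_m>0$ give $\dn{P}_{k,m}=J+s_mD$, and
  the first of them gives the smallest set. There are finitely many
  intervals $J$, so we have found finitely many members as required.

  Let $\dn{P}_{k,m}$ be the least member. By changing the sign of all
  values, the same argument gives a least member $\up{P}_{k,m'}$ among the
  upward closures. By $(\mathsf{I2})$,
  \[
    P_k=\dn{P}_{k,m}\cap\up{P}_{k,m'}\supseteq P_{k,m}\cap P_{k,m'}
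    \supseteq P_k.\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:repair}
  Every consistent and progressive segment has a solution.
\end{lemma}
\begin{proof}
  We first show that no $P_k$ is empty. By Lemma~\ref{lem:two}, we have
  $P_k=P_{k,m}\cap P_{k,m'}$, where we may assume $k\leq m\leq m'$. By
  consistency, there are $u\in J_m$ and $u'\in J_{m'}$ with
  $u'-u\in(t_{m'}-t_m)I$. Pick any $r\in I$. Then $u-(t_m-t_k)r$ belongs to
  $P_{k,m}$ by definition, and to $P_{k,m'}$ by $(\mathsf{I1})$.

  We now choose values $u_k\in P_k$ one after the other, starting with any
  $u_p\in P_p$. Assume that $u_k\in P_k$ has been chosen and that $k+1$ is
  a position. Let $d=t_{k+1}-t_k$. For every $m\geq k+1$, we have
  $P_{k,m}=P_{k+1,m}-dI$ by $(\mathsf{I1})$. Since $u_k\in P_{k,m}$, the
  interval $u_k+dI$ meets $P_{k+1,m}$. By Lemma~\ref{lem:two}, $P_{k+1}$ is
  the intersection of two such intervals $P_{k+1,m}$, and these two meet
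  because $P_{k+1}\neq\emptyset$. By $(\mathsf{I3})$, there is a value
  $u_{k+1}\in(u_k+dI)\cap P_{k+1}$. As $P_k\subseteq P_{k,k}=J_k$ for all
  $k$, the values $u_k$ form a solution.
\end{proof}

Let us translate these lemmas back to paths. An edge with source $q$ and
guard $G$ is a \emph{deadline for $x_i$} if either $\inf\flow(q)_i>0$ and
$G_i$ is bounded above, or $\sup\flow(q)_i<0$ and $G_i$ is bounded below. A
path is \emph{progressive} if all its segments are. Finite segments are
always progressive, so this amounts to the following condition:
\begin{equation}\label{eq:progress}
  \parbox{0.8\textwidth}{for each $i$, infinitely many edges of the path
  update $x_i$, or only finitely many are deadlines for $x_i$.}
\end{equation}

\begin{proposition}\label{prop:weak}
  Let $\pi$ be a path of $A$.
  \begin{enumerate}
  \item $\pi$ is weakly feasible iff all its segments are consistent.
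  \item If $\pi$ is divergent, then it is feasible iff it is weakly
    feasible and progressive.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemmas~\ref{lem:necessary} and~\ref{lem:repair}, a finite segment has
  a solution iff it is consistent. So a finite prefix of $\pi$ is feasible
  iff its segments are consistent. Each instance of the consistency
  condition involves only two positions, hence lies in a finite prefix.
  This proves the first point. The second follows from the first and from
  the same two lemmas.
\end{proof}

Observe that we recover the limit closure property of \cite{HKPV98}. In an
infinite consistent segment with $\inf I>0$, we have
$\sup J_m\geq\inf J_p+(t_m-t_p)\inf I$, and symmetrically when $\sup I<0$.
If $J_p$ is bounded and time diverges, the segment is therefore
progressive.

\paragraph{Recognizing weakly feasible paths} Next, we check consistency
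with two clocks per variable. The idea of following a lower and an upper
envelope of each variable comes from \cite{PV94,HKPV98}. We give a version
that fits Proposition~\ref{prop:weak}.

\begin{lemma}\label{lem:W}
  There is a timed automaton $W(A)$ with $2n$ clocks and at most
  $|Q|\cdot|\cJ|^{2n}$ locations, whose initial pairs and edges are copies
  of those of $A$, and whose feasible paths project exactly onto the weakly
  feasible paths of $A$. It satisfies the assumptions of
  Lemma~\ref{lem:regions} with $N$ polynomial in the size of $A$.
\end{lemma}
\begin{proof}
  A location of $W(A)$ consists of a location $q$ of $A$ and of two
  intervals $J^-_i,J^+_i\in\cJ$ for each variable $x_i$. It is accepting if
  $q\in F$. The clocks are $y^-_i$ and $y^+_i$. The variables are handled
  in parallel, so we fix one and drop the index $i$.

  Assume that the current segment has flow $I$, which is determined by $q$,
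  and that its positions $p,\dots,k$ have been read. At time $t\geq t_k$,
  let $C_j=J_j+(t-t_j)I$. We maintain the following invariant:
  \begin{align*}
    \up{(J^-+y^-I)}&\text{ is the least of the sets }
      \up{C}_p,\dots,\up{C}_k,\\
    \dn{(J^++y^+I)}&\text{ is the least of the sets }
      \dn{C}_p,\dots,\dn{C}_k.
  \end{align*}
  When a segment starts, we set $J^-$ and $J^+$ to $J_p$ and reset both
  clocks. By $(\mathsf{I1})$, a delay $d$ adds $dI$ to all the sets above,
  so it preserves the invariant.

  Let $J$ be the guard of the next edge on our variable. A copy of this
  edge requires that both $\up{(J^-+y^-I)}$ and $\dn{(J^++y^+I)}$ meet $J$.
  By the invariant and $(\mathsf{I2})$, this holds iff $J$ meets every
  $C_j$. That is the consistency condition between the new position and all
  the earlier ones. If the edge updates the variable, a new segment starts.
  Otherwise, we restore the invariant as follows. If
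  $\up{J}\subseteq\up{(J^-+y^-I)}$, we set $J^-$ to $J$ and reset $y^-$,
  and if not we leave both unchanged. We treat $J^+$ and $y^+$ in the same
  way, with downward closures. By Proposition~\ref{prop:weak}, a path can
  be followed forever iff it is weakly feasible.

  It remains to express these tests as clock guards. For $y^-=0$, the set
  $\up{(J^-+y^-I)}$ is $\up{(J^-)}$. For $y^->0$, it is $\R$ if $\inf J^-$
  or $\inf I$ is $-\infty$. Otherwise it is a half-line with endpoint
  $\inf J^-+y^-\inf I$, which is closed iff both infima are attained. So
  each test is a Boolean combination of comparisons of $y^-$ with $0$ and,
  when they are defined, with the constants $(c-\inf J^-)/\inf I$, where
  $c$ is an endpoint of $J$. The same holds for $y^+$, with suprema. We
  make one copy of the edge for each outcome of these comparisons that
  passes the required tests. There are polynomially many constants, each of
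  polynomial length, so the product of their denominators has polynomial
  length too.
\end{proof}

\paragraph{Recognized language and complexity} We are ready for the main
result.

\begin{theorem}\label{th:main}
  For every initialized rectangular automaton $A$ of dimension $n$, one can
  build a timed automaton $B$ with $2n$ clocks and
  $O(n2^n\cdot|Q|\cdot|\cJ|^{2n})$ locations such that $L(B)=L(A)$. In
  particular, $\untime{L(A)}$ is $\omega$-regular. The $\omega$-language
  emptiness problem for initialized rectangular automata is
  \pspace-complete.
\end{theorem}
\begin{proof}
  The automaton $B$ simulates $W(A)$. At some point, it guesses a set
  $Z\subseteq\{1,\dots,n\}$. From then on, it forbids every edge that is a
  deadline for some $x_i$ with $i\notin Z$. It also checks, with the usual
  cyclic counter, that $F$ is visited infinitely often and that each $x_i$
  with $i\in Z$ is updated infinitely often.

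  A path that passes these checks is accepting and
  satisfies~(\ref{eq:progress}). Conversely, an accepting path that
  satisfies~(\ref{eq:progress}) passes them if we guess, late enough, the
  set of variables that are updated infinitely often. By Lemma~\ref{lem:W},
  $L(B)$ is thus the set of timed words of the paths of $A$ that are
  accepting, divergent, weakly feasible and progressive. By
  Proposition~\ref{prop:weak}, this set is $L(A)$.

  Regularity and the upper bound follow from Lemma~\ref{lem:regions}, since
  $B$ adds only $O(n)$ bits to the locations of $W(A)$. The lower bound
  already holds for timed automata \cite{AD94}.
\end{proof}

\begin{corollary}
  Given an initialized rectangular automaton $A$ and an LTL formula
  $\varphi$ over $\Sigma$, deciding whether all the words of
  $\untime{L(A)}$ satisfy $\varphi$ is \pspace-complete.
\end{corollary}
\begin{proof}
  The words that violate $\varphi$ are accepted by a B\"uchi automaton
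  whose states and transitions can be enumerated in polynomial space
  \cite{VW86}. We apply Lemma~\ref{lem:regions} to its product with $B$.
  For hardness, take $\varphi=\mathsf{false}$.
\end{proof}

\section{Zeno runs and unbounded variables}\label{sec:zeno}

Proposition~\ref{prop:weak} does not extend to Zeno paths. Consider one
variable $x$ with flow $[1,1]$ and initial interval $(-1,0)$, and one loop
with guard $x<0$. The path with time stamps $t_k=1-2^{-k}$ is weakly
feasible but not feasible. The path with time stamps $t_k/2$ is feasible
but not progressive. As this example suggests, we can still repair a weak
run if we also revise its time stamps.

\begin{lemma}\label{lem:zeno}
  For every weakly feasible Zeno path $\pi$, there is a feasible Zeno path
  $\pi'$ with the same initial pair and the same sequence of edges.
\end{lemma}
\begin{proof}
  Let $T=\sup_k t_k$. Assume first that $t_k=T$ for some $k$. We show that
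  $\pi$ itself is feasible. Its finite segments have solutions. In an
  infinite segment, take an initial part that contains, at time $T$, every
  interval that the segment has at time $T$. A solution of this part takes
  a single value at time $T$, and we can repeat that value forever.

  Assume now that $t_k<T$ for all $k$. For a flow $I$ of $A$ and for
  $J,J'\in\cJ$, the set $\{s\geq0\mid J+sI\text{ meets }J'\}$ is convex, by
  $(\mathsf{I1})$. Let $C$ be the finite set of the positive finite
  endpoints of all these sets. We choose a position $N$ such that:
  \begin{itemize}
  \item[(a)] $t_j+c<t_N$ for all $j$ and all $c\in C$ with $t_j+c<T$;
  \item[(b)] every interval that occurs in an infinite segment occurs in
    that segment at some position $j\leq N$;
  \item[(c)] $t_N<t_{N+1}$.
  \end{itemize}
  Only finitely many pairs $(j,c)$ are concerned by (a), since $t_j\to T$.
  There are at most $n$ infinite segments. So (a) and (b) hold for all
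  large $N$, and (c) holds for infinitely many $N$. Let
  $\varepsilon=(t_{N+1}-t_N)/(T-t_N)$, which lies in $(0,1)$. The path
  $\pi'$ has time stamps
  \[
    t'_k=t_k\text{ for }k\leq N,\qquad
    t'_k=t_N+\varepsilon(t_k-t_N)\text{ for }k>N.
  \]
  Note that $t_N\leq t'_k<t_{N+1}$ for all $k\geq N$.

  We claim that, for $j\leq m$ and $c\in C\cup\{0\}$, the durations
  $t_m-t_j$ and $t'_m-t'_j$ compare to $c$ in the same way. This is clear
  if $m\leq N$ or $c=0$. Let $m>N$ and $c\in C$. If $t_j+c<T$, then (a)
  gives $t'_j=t_j$, and both durations are at least $t_N-t_j>c$. Otherwise,
  $t'_m-t'_j\leq t_m-t_j<T-t_j\leq c$. This proves the claim. The segments
  of $\pi$ are consistent by Proposition~\ref{prop:weak}, so by the claim
  those of $\pi'$ are consistent too. By Lemma~\ref{lem:repair}, the
  progressive ones have solutions.

  Consider a segment of $\pi'$ that is not progressive. It is infinite, and
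  its flow $I$ satisfies $\inf I>0$ or $\sup I<0$. Take an initial part of
  the corresponding segment of $\pi$ that contains, at a position after
  $N$, every interval that the segment has after $N$. This part has a
  solution $(u_k)$, which is monotone because of the sign of $I$. Let
  $k>N$. The interval $J_k$ contains some $u_m$ with $m>N$ and, by (b),
  some $u_j$ with $j\leq N$. So it contains all the values between $u_N$
  and $u_{N+1}$. Let $r=(u_{N+1}-u_N)/(t_{N+1}-t_N)$, which belongs to $I$,
  and define
  \[
    u'_k=u_k\text{ for }k\leq N,\qquad
    u'_k=u_N+r(t'_k-t_N)\text{ for }k>N.
  \]
  For $k>N$, the value $u'_k$ lies between $u_N$ and $u_{N+1}$, hence in
  $J_k$. Thus $(u'_k)$ is a solution of the segment of $\pi'$.
\end{proof}

\begin{theorem}\label{th:zeno}
  For every initialized rectangular automaton $A$, the language
  $\untime{L_Z(A)}$ equals $\untime{L_Z(W(A))}$ and is $\omega$-regular.
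  Emptiness of $L_Z(A)$ and emptiness of $L(A)\cup L_Z(A)$ are both
  \pspace-complete.
\end{theorem}
\begin{proof}
  Feasible paths are weakly feasible, so the equality follows from
  Lemmas~\ref{lem:W} and~\ref{lem:zeno}. Regularity and the upper bounds
  follow from Lemma~\ref{lem:regions} and Theorem~\ref{th:main}. For the
  lower bounds, we reduce from reachability in timed automata \cite{AD94}.
  We make the target the only accepting location and give it an unguarded
  loop.
\end{proof}

\section{Branching time and drifting variables}\label{sec:branching}

Our repair chooses each value according to the future of one path. Two
branches that leave the same state may require different values, and a
branching time formula can ask for a value that suits both. Let us show
that this is enough to simulate a two-counter machine.

\paragraph{Formulas} We label locations with atomic propositions, and
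interpret CTL over the graph of states, in which $s'$ is a successor of $s$
if $s\xrightarrow{d,e}s'$ for some $d$ and $e$. An \emph{existential}
formula is built from propositions and their negations with $\wedge$,
$\vee$, $\EX\varphi$ and $\EU{\varphi}{\psi}$. Its negation is a formula of
\emph{universal CTL}.

\begin{theorem}\label{th:ctl}
  There is a fixed existential formula for which model checking is
  undecidable over initialized rectangular automata of dimension $3$ with
  bounded nondeterminism and a single initial state. For a fixed formula of
  full CTL, this holds even if two variables always have flow $[1,1]$ and
  the third has only the flows $[1,1]$, $[1,2]$ and $[1,3]$.
\end{theorem}

Checking a guess in a side branch is a technique from the study of weighted
timed automata \cite{BBR04,BBM06}. CTL is also known to be undecidable for
singular hybrid automata with two variables \cite{KMT13}. These results
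rely on a variable that changes its rate and keeps its value, which
initialization forbids. We use instead the two extreme rates of one
drifting variable, on two different branches.

\paragraph{Testing a ratio} The variables are $x$, $y$ and $z$. Flows are
$[1,1]$ unless stated otherwise. A \emph{check location} $c$ is labelled
$\ap{check}$ and has a parameter $(\xi,\eta,\lambda)$, where $(\xi,\eta)$
is $(x,y)$ or $(y,x)$, and $\lambda\in\{1,2,3\}$. We attach to it two fresh
locations $c_\leq$ and $c_\geq$, labelled $\ap{le}$ and $\ap{ge}$. In
$c_\leq$, the flow of $z$ is $[1,\lambda]$. In $c_\geq$, the flow of $\xi$
is $[1-\lambda,1]$. The edges are
\[
\begin{array}{lll}
  c\xrightarrow{\,z=0,\ z:\in[-1,0]\,}c_\leq, &
  c_\leq\xrightarrow{\,\xi=0\,\wedge\,z\geq0\,}\ap{left}, &
  c_\leq\xrightarrow{\,\eta=0\,\wedge\,z\leq0\,}\ap{right},\\[4pt]
  c\xrightarrow{\,\xi=0,\ \xi:\in[-1,0]\,}c_\geq, &
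  c_\geq\xrightarrow{\,\eta=0\,\wedge\,\xi\geq0\,}\ap{left}, &
  c_\geq\xrightarrow{\,z=1\,\wedge\,\xi\leq1-\lambda\,}\ap{right}.
\end{array}
\]
The locations $\ap{left}$ and $\ap{right}$ are labelled by their names, and
the edges that enter them set all variables to $0$. So a flow changes only
when its variable is updated. Let
\[
  \ap{fork}=\EX\ap{left}\wedge\EX\ap{right},\qquad
  \ap{eq}=\EX(\ap{le}\wedge\ap{fork})\wedge\EX(\ap{ge}\wedge\ap{fork}).
\]

\begin{lemma}\label{lem:ratio}
  Let $p,r\in(0,1]$. The state $(c,\xi=-p,\eta=-r,z=0)$ satisfies
  $\ap{eq}$ iff $r=\lambda p$.
\end{lemma}
\begin{proof}
  The edge to $c_\leq$ is taken without delay and sets $z=-w$ for some
  $w\in[0,1]$. The edge to $\ap{left}$ then needs the delay $p$, and can be
  taken iff $w\leq\lambda p$. The edge to $\ap{right}$ needs the delay $r$,
  and can be taken iff $r\leq w$. A suitable $w$ exists iff
  $r\leq\lambda p$.

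  The edge to $c_\geq$ is taken after the delay $p$. It leads to
  $\eta=p-r$, $z=p$ and $\xi=-w$ for some $w\in[0,1]$. The edge to
  $\ap{left}$ then needs the delay $r-p$, and can be taken iff
  $w\leq r-p$. The edge to $\ap{right}$ needs the delay $1-p$. It can be
  taken iff $-w+(1-\lambda)(1-p)\leq1-\lambda$, that is, iff
  $w\geq(\lambda-1)p$. A suitable $w$ exists iff $r\geq\lambda p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ctl}]
  We reduce from the halting problem for two-counter machines started with
  empty counters \cite{Min67}. Call the counters $n_2$ and $n_3$. Following
  Minsky, we encode them by the number $p=2^{-n_2}3^{-n_3}$, and we store
  it as $x=-p$. The automaton has a \emph{main} part and an
  \emph{auxiliary} part, whose locations are labelled $\ap{main}$ and
  $\ap{aux}$. The locations that we attached to check locations above
  belong to neither part. Every edge between locations of these parts
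  requires $z=0$ and does not update $z$, so no time passes along such
  edges. Initially, $x=y=-1$ and $z=0$. Let
  $\ap{good}=\neg\ap{check}\vee\ap{eq}$.

  \emph{Multiplication.} For $\mu\in\{2,3,\frac12,\frac13\}$, a module
  $\mathsf{Mul}(\mu)$ consists of three consecutive edges through two fresh
  check locations. The first edge updates $y$ in $[-1,0)$. It enters a
  check location with parameter $(x,y,\mu)$ if $\mu>1$, and $(y,x,1/\mu)$
  if $\mu<1$. The second edge updates $x$ in $[-1,0)$ and enters a check
  location with parameter $(y,x,1)$. The third edge leaves the module.
  Suppose that we enter with $x=-p$, where $0<p\leq1$. By
  Lemma~\ref{lem:ratio}, the module can be crossed through states that
  satisfy $\ap{good}$ iff $\mu p\leq1$, and every such crossing ends with
  $x=-\mu p$.

  \emph{Zero tests.} For each non-empty $M\subseteq\{2,3\}$, the auxiliary
  part has a location $h_M$. For each $\mu\in M$, a module
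  $\mathsf{Mul}(\mu)$ leads from $h_M$ back to $h_M$. An edge that requires
  $x=-1$ leads from $h_M$ to an auxiliary location labelled $\ap{done}$. An
  \emph{$M$-probe} is a main location, labelled $\ap{probe}$, with an edge
  to $h_M$. No other edge leads from the main part to the auxiliary one.
  Let
  \[
    \ap{count}=\EX\EU{(\ap{aux}\wedge\ap{good})}{\ap{done}}.
  \]
  An $M$-probe with $x=-p$ and $z=0$ satisfies $\ap{count}$ iff $1/p$ is a
  product, possibly empty, of elements of $M$.

  \emph{The machine.} The main part has one location for each instruction.
  The location of the first instruction is initial, and that of the halting
  instruction is labelled $\ap{halt}$. An increment of $n_\mu$ is a module
  $\mathsf{Mul}(1/\mu)$. An instruction ``if $n_\mu=0$ go to $\ell$, else
  decrement $n_\mu$ and go to $\ell'$'' has two branches. The first one
  goes through a $(\{2,3\}\setminus\{\mu\})$-probe to $\ell$. This probe
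  satisfies $\ap{count}$ iff $n_\mu=0$. The second one goes through
  $\mathsf{Mul}(\mu)$ and then through a $\{2,3\}$-probe to $\ell'$. It can
  be followed with $\ap{good}$ and $\ap{count}$ satisfied iff $1/(\mu p)$
  is a product of twos and threes, that is, iff $n_\mu\geq1$. Consider the
  formula
  \[
    \varphi=\EU{\bigl(\ap{main}\wedge\ap{good}\wedge
      (\neg\ap{probe}\vee\ap{count})\bigr)}{\ap{halt}}.
  \]
  By induction on the number of instructions executed, the sequences of
  states that satisfy the left side of this until are exactly those that
  follow the computation of the machine, with $x$ encoding the counters at
  each instruction. So the initial state satisfies $\varphi$ iff the
  machine halts. The automaton is initialized and has bounded
  nondeterminism, and $\varphi$ does not depend on the machine.

  \emph{Positive flows.} For the second statement, delete the locations
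  $c_\geq$. Give each $c_\leq$ a third edge, with guard
  $\xi=0\wedge z>0$, that sets all variables to $0$ and enters a location
  labelled $\ap{strict}$. As in Lemma~\ref{lem:ratio}, the formula
  $\psi=\EX(\ap{le}\wedge\EX\ap{strict}\wedge\EX\ap{right})$ holds iff
  $r\leq w<\lambda p$ for some $w\in[0,1]$, that is, iff $r<\lambda p$. We
  can thus replace $\ap{eq}$ by
  $\EX(\ap{le}\wedge\ap{fork})\wedge\neg\psi$.
\end{proof}

Theorem~\ref{th:ctl} remains true if path quantifiers range only over
divergent accepting runs. To see this, add an unlabelled accepting sink
with a loop, and an unguarded edge from every location to the sink that
sets all variables to $0$. Every state then starts a divergent accepting
run, and the truth of our formulas does not change.

\section{Future work: branching time in restricted settings}

Theorems~\ref{th:main} and~\ref{th:zeno} settle $\omega$-language emptiness
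for all initialized rectangular automata, with or without time divergence.
For branching time, two cases escape Theorem~\ref{th:ctl}.

The first one is dimension two. The finite simulation quotients of
\cite{HHK95} do not account for negation, and by
Proposition~\ref{prop:obstacle} they need not exist when initial values are
unbounded. On the other hand, our reduction needs a third variable to stop
time while the other two are compared. We do not know whether CTL is
decidable with two variables.

The second one is universal CTL when all rates are positive. We obtained
the inequality $r\leq\lambda p$ from a positive flow, but for
$r\geq\lambda p$ we used either a flow that contains $0$ or a negation. It
remains to be seen whether one-sided tests suffice for undecidability with
three variables, or whether weak runs can be extended to trees in this
case.

\end{document}
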